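\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title[Products of commutators in finite $p$-groups]{Products of commutators with fixed entries in finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite $p$-group.
De las Heras and Fern\'andez-Alcober proved that if $G'$ has $2$ generators, then all its elements have the form $[x,g]$ for one fixed $x$.
We extend this to any number of generators.
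If $|G':(G')^p|\le p^{n(n+3)/2}$, we show that there are $x_1,\ldots,x_n$ such that every element of $G'$ has the form $[x_1,g_1]\cdots[x_n,g_n]$, provided that $p>n(n+3)/2$, or that $p$ is odd and $G'$ is abelian.
The same holds for every prime if $|G'|\le p^{n(n+3)/2}$.
The exponent $n(n+3)/2$ is best possible for all $n$ and $p$.
For an arbitrary finite $p$-group whose derived subgroup has rank $r$, we show that $O(\sqrt r\log r)$ fixed elements are enough.
\end{abstract}

\maketitle

\section{Introduction}

The derived subgroup of a group is generated by commutators, but in general it contains other elements as well.
For a finite $p$-group $G$, whether this happens is closely related to the number of generators $d(G')$.
Every element of $G'$ is a commutator if $G'$ is cyclic, by a result of Rodney \cite{rod}.
Guralnick \cite{gur} reached the same conclusion when $G'$ is abelian and either $d(G')\le 2$, or $d(G')\le 3$ and $p\ge 5$.
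There are counterexamples with $d(G')=3$ for $p\le 3$, and with $d(G')=4$ for every prime; see \cite{gur,KM}.

Neither of Guralnick's results needs $G'$ to be abelian.
For three generators this is due to de las Heras \cite{her}.
For two generators, de las Heras and Fern\'andez-Alcober \cite[Theorem A]{HF} proved more: if $d(G')\le 2$, then $G'$ coincides with
\[
K_x(G)=\{[x,g]\mid g\in G\}
\]
for some $x\in G$.
The equality $G'=K_x(G)$ was also obtained in \cite{her} when $G$ acts uniserially on $G'/(G')^p$ and this quotient has order at most $p^{p-1}$.
Later work has dealt with lower central words \cite{HM} and with derived subgroups of order $p^4$ \cite{KY}.

In this paper we look for the form that the theorem of \cite{HF} takes when $G'$ has any number of generators.
One element $x$ is then no longer enough, and we let $\tau(G)$ be the least $n$ for which there are $x_1,\ldots,x_n\in G$ with
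\[
G'=K_{x_1}(G)\cdots K_{x_n}(G).
\]
Equivalently, $\tau(G)$ is the least number of conjugacy classes whose product is a whole coset of $G'$.
In particular, every element of $G'$ is a product of $\tau(G)$ commutators.
Our main result is the following.

\begin{thmA}
Let $G$ be a finite $p$-group, let $n\ge 1$, and put $m=n(n+3)/2$.
Then $G'=K_{x_1}(G)\cdots K_{x_n}(G)$ for suitable $x_1,\ldots,x_n\in G$ in each of the following cases:
\begin{enumerate}
\item[(i)] $|G':(G')^p|\le p^m$ and $p>m$.
\item[(ii)] $G'$ is abelian, $d(G')\le m$ and $p$ is odd.
\item[(iii)] $|G'|\le p^m$.
\end{enumerate}
On the other hand, for all $p$ and $n$ there is a finite $p$-group $G$ with $G'$ elementary abelian of order $p^{m+1}$ and $\tau(G)>n$.
\end{thmA}

Thus $1,2,3,4,\ldots$ fixed elements account for $2,5,9,14,\ldots$ generators, and for no more.
If $G'$ is powerful, then the index in (i) is $p^{d(G')}$.
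Since $G'$ is powerful whenever $d(G')\le 2$, by a theorem of Blackburn \cite{black}, the case $n=1$ of (i) is the theorem of \cite{HF} for odd primes.
We quote that theorem for the single pair $(n,p)=(1,3)$ in (i), and do not use it elsewhere.

Part (iii) may be compared with Gallagher's theorem \cite{gal} that every element of $G'$ is a product of $n$ commutators if $|G'|<p^{n(n+1)}$.
That bound is larger than ours for $n\ge 3$, but it does not fix any entries.
In (i) and (ii) the order of $G'$ is unrestricted, and we know of no earlier bound of this size, even without fixing entries.

Our second theorem applies to all primes, at the cost of the exact constant.
The \emph{rank} of a finite group is the largest value of $d(H)$ over its subgroups $H$.

\begin{thmB}
Let $G$ be a non-abelian finite $p$-group, let $d=d(G')$, and let $r$ be the rank of $G'$.
Then:
\begin{enumerate}
\item[(i)] If $G'$ is abelian, then $\tau(G)\le 2\sqrt d$.
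\item[(ii)] If $G'$ is powerful, then $\tau(G)\le 4\sqrt d$.
\item[(iii)] In all cases, $\tau(G)\le 2\sqrt r\,(\log_2 r+3)$.
\end{enumerate}
\end{thmB}

When $d(G')\le 2$, the numbers $d(G')$, $\log_p|G':(G')^p|$ and the rank of $G'$ all agree.
In general they do not, and the first of them cannot replace the other two in the theorems above: in terms of $d(G')$ alone, the true growth is linear.

\begin{thmC}
Every finite $p$-group $G$ satisfies $\tau(G)\le d+2\sqrt d$, where $d=d(G')$.
For every prime $p$ and every $k\ge 1$, there is a finite $p$-group $G$ with $d(G')\le 4k$ in which some element of $G'$ is not a product of $k/16$ or fewer commutators.
\end{thmC}

One would like to know whether $\tau(G)\le n$ whenever $G'$ has rank at most $n(n+3)/2$, for every prime.
For $n=1$ this is the theorem of \cite{HF}, whose case $p=2$ our arguments do not recover.
For $n\ge 2$ we have not been able to decide it outside the cases covered by Theorem A.
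Theorem B gives it up to a logarithmic factor.

The proofs have two steps.
First we choose the elements $x_i$ in a graded Lie algebra, by means of a variant of Vaughan-Lee's bound for the derived subgroup in terms of the breadth \cite{VL}.
Then we carry the information from $G'/(G')^p$ down to the rest of $G'$ by taking $p$th powers, a strategy that comes from \cite{HF,her}.
As in those papers, there is a version for pro-$p$ groups.

\begin{thmD}
Let $G$ be a pro-$p$ group, let $D$ be the closure of $G'$, and put $m=n(n+3)/2$ with $n\ge 1$.
Suppose that $p>m$ and $|D:\overline{D^p}|\le p^m$, or that $p$ is odd and $D$ is abelian and topologically generated by $m$ elements.
Then $G'=D=K_{x_1}(G)\cdots K_{x_n}(G)$ for suitable $x_1,\ldots,x_n\in G$.
\end{thmD}

\vspace{8pt}

\textit{Notation.\/}
We write $[x,y]=x^{-1}y^{-1}xy$, and longer commutators and Lie brackets are left-normed.
The subgroup generated by the $k$th powers of the elements of $H$ is $H^k$, and $[H,{}_k\,G]=[H,G,\ldots,G]$ with $k$ copies of $G$.
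For a tuple $\bx=(x_1,\ldots,x_n)$ we put $K_{\bx}(G)=K_{x_1}(G)\cdots K_{x_n}(G)$.
Let $\bp=p$ if $p$ is odd and $\bp=4$ if $p=2$.
A subgroup $N$ of a finite $p$-group $P$ is powerfully embedded in $P$ if $[N,P]\le N^{\bp}$, and $P$ is powerful if this holds for $N=P$.
Finally, $\nu(m)$ is the least $n\ge 0$ with $m\le n(n+3)/2$.
Minimality gives $\nu(m)(\nu(m)+1)\le 2m$, so that $\nu(m)\le\sqrt{2m}$.

\section{A breadth bound for graded Lie algebras}

In this section, $L=L_1\oplus L_2\oplus\cdots$ is a finite-dimensional graded Lie algebra over $\F_p$ which is generated by $V=L_1$.
Thus $L'=[L,V]=L_2\oplus L_3\oplus\cdots$.
For subspaces $X$ and $Y$, we denote by $[X,Y]$ the linear span of the corresponding brackets.
We want to find a small subspace $U$ of $V$ such that $[L,U]=L'$.

\begin{definition}
For a subspace $U$ of $V$ and $x\in V$, we set
\[
\delta(U)=\dim L'/[L,U]
\qquad\text{and}\qquad
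b_U(x)=\delta(U)-\delta(U+\langle x\rangle).
\]
\end{definition}

So $b_U(x)$ is the dimension of the image of $[L,x]$ in $L'/[L,U]$.
It depends only on the coset $x+U$, and it cannot increase when $U$ is enlarged.

Vaughan-Lee's theorem does not apply to these numbers, since $[L,U]$ need not be an ideal and only elements of degree $1$ are allowed.
We make up for this with a symmetry.
If $\alpha=(u_1,\ldots,u_k)$ is a sequence of elements of $U$, possibly empty, write $x\alpha=[x,u_1,\ldots,u_k]$, and let $\alpha^*$ be the reversed sequence.
By the Jacobi identity, $[[a,u],b]\equiv-[a,[b,u]]$ modulo $[L,U]$ for $a,b\in L$ and $u\in U$.
Applying this $k$ times, we get
\begin{equation}
\label{eqn symmetry}
[x\alpha,y]\equiv(-1)^{k+1}[y\alpha^*,x] \pmod{[L,U]}.
\end{equation}

\begin{definition}
We define $\Sigma(U)$ as the space of bilinear forms on $V$ spanned by the forms
\[
(x,y)\longmapsto\lambda([x\alpha,y]),
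\]
where $\alpha$ is a sequence of elements of $U$ and $\lambda$ is a linear functional on $L'$ that vanishes on $[L,U]$.
\end{definition}

By \eqref{eqn symmetry}, the space $\Sigma(U)$ is closed under transposition.
The next lemma shows that these forms detect both a drop in $b_U$ and the vanishing of $\delta$.

\begin{lemma}
\label{lemma forms}
Let $U$ be a subspace of $V$.
Then:
\begin{enumerate}
\item[(i)]
If $\sigma(x,y)\ne 0$ for some $\sigma\in\Sigma(U)$, then $b_{U+\langle x\rangle}(y)\le b_U(y)-1$.
\item[(ii)]
Let $U\le X\le V$.
If no non-zero form in $\Sigma(U)$ vanishes on $X\times X$, then $\delta(X)=0$.
In particular, $\Sigma(U)=0$ implies $\delta(U)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)
For some $\alpha$, the element $[x\alpha,y]$ of $[L,y]$ is not in $[L,U]$.
By \eqref{eqn symmetry}, it lies in $[L,U+\langle x\rangle]$.
So the image of $[L,y]$ loses dimension on passing from $L'/[L,U]$ to $L'/[L,U+\langle x\rangle]$.

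(ii)
Let $H$ be the subalgebra generated by $X$.
The Jacobi identity gives $[L,H]=[L,X]$.
Let $M$ be the span of all $x\alpha$, with $x\in V$ and $\alpha$ a sequence in $U$.
Both $H$ and $M$ are graded and invariant under bracketing with $U$.
If a functional $\lambda$ vanishes on $[L,U]+[H,H]$, then all the forms $\lambda([x\alpha,y])$ vanish on $X\times X$, and so they are zero.
Hence
\begin{equation}
\label{eqn MV}
[M,V]\subseteq [L,U]+[H,H].
\end{equation}

We claim that $L_k=M_k+H_k$ for every $k$.
This is clear for $k=1$.
If it holds for $k$, then $[L_k,U]\subseteq M+H$, and by \eqref{eqn MV},
\[
[M_k,V]\subseteq [L_k,U]+H_{k+1}\subseteq M+H.
\]
Comparing degrees in $[L,H]=[L,X]$, we also get
\[
[H_k,V]\subseteq [L_k,X]=[M_k,X]+[H_k,X]\subseteq M+H.
\]
Thus $L_{k+1}=[L_k,V]\subseteq M+H$, and the claim follows.
Using \eqref{eqn MV} again, we conclude that $L'=[M,V]+[H,V]\subseteq [L,H]=[L,X]$.
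\end{proof}

The following lemma is modelled on the theorem of \cite{VL}.
For the induction it is essential to allow an exceptional subspace, a device that also appears in Skutin's proof of Wiegold's conjecture \cite{sku}.
We use repeatedly that the complement of a hyperplane spans the whole space.

\begin{lemma}
\label{lemma breadth}
Let $U$ be a subspace and $W$ a hyperplane of $V$, and let $b\ge 0$ be an integer.
If $b_U(x)\le b$ for every $x\in V\smallsetminus W$, then
\[
\delta(U)\le \binom{b+1}{2}+1.
\]
If $b=0$, then $\delta(U)=0$.
\end{lemma}

\begin{proof}
The last assertion holds because $V\smallsetminus W$ spans $V$.
We argue by induction on $b$, and by Lemma \ref{lemma forms} we may assume that $\Sigma(U)\ne 0$.

\vspace{5pt}

\textit{Case 1: there are $x\notin W$ and $\sigma\in\Sigma(U)$ such that $\sigma(x,\cdot)\ne 0$, and either $p$ is odd or $\sigma(x,x)=0$.}

\vspace{5pt}

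Put $U_1=U+\langle x\rangle$ and $W_1=\ker\sigma(x,\cdot)$, and let $y\in V\smallsetminus W_1$.
Exactly one $t\in\F_p$ satisfies $y+tx\in W$.
At most one satisfies $y+tx\in W_1$, and none does if $\sigma(x,x)=0$.
So we can choose $t$ with $y+tx\notin W\cup W_1$.
By Lemma \ref{lemma forms},
\[
b_{U_1}(y)=b_{U_1}(y+tx)\le b_U(y+tx)-1\le b-1.
\]
The induction hypothesis, applied to $U_1$ and $W_1$, yields
\[
\delta(U)=b_U(x)+\delta(U_1)\le b+\binom b2+1=\binom{b+1}2+1.
\]

\textit{Case 2: there are no such $x$ and $\sigma$.}

\vspace{5pt}

Since $\Sigma(U)\ne 0$ and $V\smallsetminus W$ spans $V$, we have $p=2$, and
\begin{equation}
\label{eqn case 2}
x\notin W,\ \sigma(x,x)=0\ \Longrightarrow\ \sigma(x,\cdot)=0
\end{equation}
for all $\sigma\in\Sigma(U)$.
In particular, $\Sigma(U)$ contains no non-zero alternating form.
As the sum of a form and its transpose is alternating, every $\sigma\in\Sigma(U)$ is symmetric.
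Therefore $q_\sigma(x)=\sigma(x,x)$ is a linear functional on $V$, and the linear map $\sigma\mapsto q_\sigma$ is injective.

Write $W=\ker\varphi$.
If $q_\sigma\ne 0,\varphi$, then $\ker q_\sigma$ is spanned by its elements outside $W$.
By \eqref{eqn case 2} it lies in the radical of $\sigma$, and so $\sigma(x,y)=q_\sigma(x)q_\sigma(y)$.
Suppose that $\dim\Sigma(U)\ge 3$.
Then we can find $\sigma$ and $\sigma'$ such that $q=q_\sigma$ and $q'=q_{\sigma'}$ are linearly independent and $\varphi\notin\langle q,q'\rangle$.
The previous formula for $\sigma$, $\sigma'$ and $\sigma+\sigma'$ gives $q(x)q'(y)=q'(x)q(y)$ for all $x$ and $y$, a contradiction.

Hence $\dim\Sigma(U)\le 2$, and there are $x_1,x_2\in V\smallsetminus W$ such that $q_\sigma(x_1)=q_\sigma(x_2)=0$ only for $\sigma=0$.
By Lemma \ref{lemma forms} we have $\delta(U+\langle x_1,x_2\rangle)=0$.
Thus
\[
\delta(U)\le b_U(x_1)+b_U(x_2)\le 2b\le\binom{b+1}2+1,
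\]
where the last inequality amounts to $(b-1)(b-2)\ge 0$.
\end{proof}

We can now choose the subspace $U$ one dimension at a time.

\begin{proposition}
\label{proposition Lie}
If $\dim L'\le n(n+3)/2$, then $L'=[L,U]$ for some subspace $U$ of $V$ of dimension at most $n$.
\end{proposition}

\begin{proof}
The hypothesis says that $\delta(0)<\binom{n+2}2$.
So it suffices to show that if $k\ge 1$ and $0<\delta(U)<\binom{k+2}2$, then $\delta(U+\langle x\rangle)<\binom{k+1}2$ for some $x\in V$.
Let $b$ be the maximum of $b_U$ on $V$.
If $b\ge k+1$, any $x$ with $b_U(x)=b$ will do.
If $b\le k$ and $k\ge 2$, then for such an $x$ Lemma \ref{lemma breadth} gives
\[
\delta(U+\langle x\rangle)=\delta(U)-b\le\binom b2+1\le\binom k2+1<\binom{k+1}2.
\]
Finally, let $b\le k=1$.
By Lemma \ref{lemma forms} there are $x\in V$ and $\sigma\in\Sigma(U)$ with $\sigma(x,\cdot)\ne 0$, and $b_{U+\langle x\rangle}$ vanishes outside the kernel of $\sigma(x,\cdot)$.
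Hence $\delta(U+\langle x\rangle)=0$ by Lemma \ref{lemma breadth}.
\end{proof}

\section{Proof of the main results}

Until further notice $G$ is a finite $p$-group, $\gamma_c=\gamma_c(G)$, and $\bx=(x_1,\ldots,x_n)$ is a tuple of elements of $G$.
We will need the fact that if $X$ and $Y$ are normal subgroups with $X\le Y[X,G]$, then $X\le Y$.

We also need the following results of Lubotzky and Mann \cite[Sections 1 and 4]{LM}.
If $P$ is powerful, then $\Phi(P)=P^p$, the rank of $P$ is $d(P)$, we have $(P^{p^i})^{p^j}=P^{p^{i+j}}$, and $P'$ is powerfully embedded in $P$.
If $N$ is powerfully embedded in $G$, then $N$ is powerful and $N^p$ is powerfully embedded in $G$.

\begin{definition}
Let $N\le M$ be normal subgroups of $G$ with $[M,G]\le N$.
We say that $\bx$ \emph{covers} $M/N$ if $M$ is generated by $N$ and by those commutators $[x_i,g]$, with $g\in G$, that lie in $M$.

We say that $\bx$ is \emph{adapted} to $G$ if, for every $c\ge 2$, the subgroup $\gamma_c$ is generated by $\gamma_{c+1}$ and the commutators $[x_i,y]$ with $y\in\gamma_{c-1}$.
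It is adapted to a quotient of $G$ if its image in that quotient is.
\end{definition}

Our first lemma extends Lemmas 2.3 and 2.4 of \cite{HF} to several elements.

\begin{lemma}
\label{lemma linking}
Let $S=\{z\in G\mid K_{\bx}(G)z=K_{\bx}(G)\}$.
Then:
\begin{enumerate}
\item[(i)] $S$ is a subgroup, and $K_{\bx}(G)=G'$ if and only if $G'\le S$.
\item[(ii)] If $\bx$ covers $M/N$ and $N\le S$, then $M\le S$.
\item[(iii)] If $G'$ is abelian, then each $[x_i,G']$ is a normal subgroup of $G$ contained in $S$.
\end{enumerate}
In particular, $K_{\bx}(G)=G'$ if $\bx$ is adapted to $G$.
\end{lemma}

\begin{proof}
Part (i) is clear, since $1\in K_{\bx}(G)\subseteq G'$.
Let $\Pi=x_1^G\cdots x_n^G$.
We have $K_{x_i}(G)=x_i^{-1}x_i^G$, and a conjugacy class commutes as a set with every element.
Hence $K_{\bx}(G)=x_1^{-1}\cdots x_n^{-1}\,\Pi$, and $S$ is the stabiliser of $\Pi$ under right multiplication.

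(ii)
Let $z=[x_i,g]\in M$.
Since $z$ is central modulo $N$, we have $x_i^hzN=(x_iz)^hN=x_i^{gh}N$ for every $h\in G$.
Thus $x_i^GzN=x_i^GN$, whence $\Pi z\subseteq\Pi N=\Pi$ and $z\in S$.

(iii)
The map $a\mapsto[x_i,a]$ is an endomorphism of $G'$.
It commutes with conjugation by $G$, because $G$ acts on $G'$ through the abelian group $G/G'$.
So its image $B_i=[x_i,G']$ is normal in $G$, and $x_iB_i\subseteq x_i^G$.
Conjugating, we obtain $x_i^GB_i=x_i^G$, and therefore $B_i\le S$.

The last assertion follows by applying (ii) to the lower central factors, starting from the bottom.
\end{proof}

Adapted tuples are provided by the previous section.

\begin{proposition}
\label{proposition adapted}
Suppose that $\sum_{c\ge 2}d(\gamma_c/\gamma_{c+1})\le n(n+3)/2$, as is the case if $|G'|\le p^{n(n+3)/2}$.
Then some $n$-tuple is adapted to $G$.
\end{proposition}

\begin{proof}
Commutation in $G$ makes $L=\bigoplus_{c\ge 1}\gamma_c/\gamma_{c+1}\gamma_c^p$ a graded Lie algebra over $\F_p$ generated in degree $1$, and the sum in the statement is $\dim L'$.
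Let $U$ be as in Proposition \ref{proposition Lie}, and choose $x_1,\ldots,x_n\in G$ whose images span $U$.
Then $L_c=[L_{c-1},U]$ for $c\ge 2$.
Since $L_c$ is the Frattini quotient of $\gamma_c/\gamma_{c+1}$, the tuple is adapted to $G$.
\end{proof}

Next we show that, under a suitable condition, it is enough to work modulo $(G')^p$.

\begin{lemma}
\label{lemma powers}
Let $A=G'$.
Suppose that $\gamma_p\le A^p$ if $p$ is odd, and that $\gamma_3\le A^4$ if $p=2$.
If $\bx$ is adapted to $G/A^p$, then $K_{\bx}(G)=G'$.
\end{lemma}

\begin{proof}
We define normal subgroups $A_w$ for $w\ge 2$.
If $p=2$, we put $q=1$ and $A_w=A^{2^{w-2}}$.
If $p$ is odd, we put $q=p-2$ and
\[
A_w=\gamma_wA^p\quad\text{for } 2\le w\le p,
\qquad
A_w=[A_{w-1},G]\,A_{w-q}^p\quad\text{for } w>p.
\]
In both cases $A_2=A$ and $A_{q+2}=A^p$, the series is descending by induction on $w$, and
\[
[A_w,G]\le A_{w+1},\qquad A_w^p\le A_{w+q}.
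\]
The series reaches $1$, since its final term $X$ satisfies $X\le[X,G]X^p$.

We claim that
\begin{equation}
\label{eqn power}
(az)^p\equiv a^pz^p\pmod{A_{w+q+1}}
\qquad\text{for all } a\in G \text{ and } z\in A_w.
\end{equation}
Let $T=\langle a,z\rangle$.
By the Hall--Petresco identity, the congruence holds modulo $\gamma_2(T)^p\gamma_p(T)$, and we have $\gamma_k(T)\le[A_w,{}_{k-1}\,G]$ for $k\ge 2$.
If $p$ is odd, both $\gamma_2(T)^p$ and $\gamma_p(T)$ thus lie in $A_{w+p-1}$.
If $p=2$, then $A$ is powerfully embedded in $G$, hence so is $A_w$, and $\gamma_2(T)\le A_w^4=A_{w+2}$.
This proves the claim.

It follows from \eqref{eqn power} that taking $p$th powers induces a homomorphism
\[
\pi_w\colon A_w/A_{w+1}\longrightarrow A_{w+q}/A_{w+q+1}.
\]
Also, since $[a^p,g]=a^{-p}(a[a,g])^p$, we get
\begin{equation}
\label{eqn commutator power}
[a^p,g]\equiv[a,g]^p\pmod{A_{w+q+1}}
\qquad\text{whenever } [a,g]\in A_w.
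\end{equation}

Every $\pi_w$ is surjective.
This is clear if $p=2$ or $w=2$.
Let $p$ be odd and assume that $A_{w+q}=A_w^pA_{w+q+1}$.
By \eqref{eqn commutator power}, with $w+1$ in place of $w$, we have $[A_w^p,G]\le A_{w+1}^pA_{w+q+2}$.
Hence
\[
A_{w+q+1}=[A_{w+q},G]\,A_{w+1}^p\le A_{w+1}^pA_{w+q+2},
\]
and $\pi_{w+1}$ is surjective too.

For $2\le w\le q+1$, the factor $A_w/A_{w+1}$ is $\gamma_wA^p/\gamma_{w+1}A^p$, which is covered by $\bx$ by hypothesis.
Suppose now that $\bx$ covers $A_w/A_{w+1}$.
Then $A_{w+q}/A_{w+q+1}$ is generated by the images of elements $[x_i,g]^p$ with $[x_i,g]\in A_w$.
Applying \eqref{eqn commutator power} to $[g,x_i]$ and inverting, we see that $[x_i,g]^p\equiv[x_i,g^p]$ modulo $A_{w+q+1}$.
So $\bx$ covers $A_{w+q}/A_{w+q+1}$ as well.
Consequently $\bx$ covers every factor of the series, and Lemma \ref{lemma linking} completes the proof.
\end{proof}

If $G'$ is abelian, the hypothesis on the lower central series can be removed by passing to a quotient.

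\begin{proposition}
\label{proposition metabelian}
Suppose that $G'$ is abelian, and let $d=d(G')$.
Then $\tau(G)\le\nu(2d)$, and if $p$ is odd then $\tau(G)\le\nu(d)$.
\end{proposition}

\begin{proof}
Put $A=G'$.
Given a tuple $\bx$, let $S$ be as in Lemma \ref{lemma linking}, and let $B$ be the product of the subgroups $[x_i,A]$.
Then $B$ is normal in $G$ and $B\le S$.

Both $\gamma_2/\gamma_3$ and $\gamma_3/\gamma_4$ can be generated by $d$ elements.
By Proposition \ref{proposition adapted}, some tuple $\bx$ of length $\nu(2d)$ is adapted to $G/\gamma_4$.
Then $\gamma_3\le B\gamma_4$, so that $\gamma_3\le B\le S$.
Since $\bx$ covers $\gamma_2/\gamma_3$, Lemma \ref{lemma linking} gives $K_{\bx}(G)=G'$.

Now let $p$ be odd.
As $|A:A^p|=p^d$, some tuple $\bx$ of length $\nu(d)$ is adapted to $G/A^p$.
Then $\gamma_3\le B\gamma_4A^p$, and so $\gamma_p\le\gamma_3\le BA^p$.
Thus Lemma \ref{lemma powers} applies to $G/B$, and $G'=K_{\bx}(G)B=K_{\bx}(G)$.
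\end{proof}

The examples in Theorems A and C come from a single construction.
Let $E$ and $F$ be finite vector spaces over $\F_p$, with $\dim E=k$, and let $(\ ,\ )$ be a non-zero symmetric bilinear form on $F$.
Define a bilinear map $\beta$ on $F\otimes E$, with values in $E\otimes E$, by
\[
\beta(s\otimes v,s'\otimes v')=(s,s')\,v\otimes v'.
\]
We denote by $P(F,E)$ the set $(F\otimes E)\times(E\otimes E)$ with the product
\[
(a,z)(a',z')=(a+a',\,z+z'+\beta(a,a')).
\]
This is a $p$-group in which $E\otimes E$ is central, and the commutator of $(a,z)$ and $(a',z')$ is $\beta(a,a')-\beta(a',a)$.
Its derived subgroup is spanned by the elements $v\otimes v'-v'\otimes v$, so it can be identified with $\bigwedge^2E$.

\begin{proof}[Proof of Theorem A]
Case (iii) follows from Proposition \ref{proposition adapted} and Lemma \ref{lemma linking}, and case (ii) from Proposition \ref{proposition metabelian}.

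Let us consider case (i).
If $p=m+1=(n+1)(n+2)/2$, then $n=1$ and $p=3$, since $p$ is prime.
In that case $d(G')\le 2$, and we apply \cite[Theorem A]{HF}.
Otherwise $m\le p-2$.
Since $G$ acts nilpotently on the group $G'/(G')^p$, of order at most $p^{p-2}$, we have
\[
\gamma_p=[G',{}_{p-2}\,G]\le (G')^p.
\]
By Proposition \ref{proposition adapted}, some $n$-tuple $\bx$ is adapted to $G/(G')^p$, and then $K_{\bx}(G)=G'$ by Lemma \ref{lemma powers}.

For the last assertion, take $G=P(\F_p,E)$ with $\dim E=n+2$.
Then $G'\cong\bigwedge^2E$ is elementary abelian of order $p^{m+1}$.
For any $n$-tuple $\bx$ we have $K_{\bx}(G)=U\wedge E$, where $U$ is the span of the first coordinates of the $x_i$.
This is a proper subgroup of $G'$, since $\dim E/U\ge 2$ and so $\bigwedge^2(E/U)\ne 0$.
\end{proof}

For Theorem B we go down the derived series.
If $G'=K_{\bx}(G)G''$ and $G''=K_{\mathbf y}(G')$, then $G'=K_{\bx}(G)K_{\mathbf y}(G)$.
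Hence
\begin{equation}
\label{eqn derived}
\tau(G)\le\tau(G/G'')+\tau(G').
\end{equation}

\begin{proof}[Proof of Theorem B]
Part (i) follows from Proposition \ref{proposition metabelian}.

Let $N$ be a finite $p$-group in which $N'$ is powerfully embedded.
Then $|N':(N')^p|=p^{d(N')}$, and Lemma \ref{lemma powers} applies to $N$.
Together with Proposition \ref{proposition adapted}, this gives
\begin{equation}
\label{eqn embedded}
\tau(N)\le\nu(d(N'))\le\sqrt{2\,d(N')}.
\end{equation}
If $G'$ is powerful, we can take $N=G'$, and $d(N')\le d$.
By (i) and \eqref{eqn derived}, we get $\tau(G)\le 2\sqrt d+\sqrt{2d}$, which proves (ii).

For (iii), let $k=\lceil\log_2r\rceil+1$, and consider the terms $N=G^{(k)}$ and $P=N'$ of the derived series.
Put $X=[P,{}_{2^k}\,G]$.
The abelian group $P/P^{\bp}P'$ has order at most $p^{2r}$, and $2^k\ge 2r$, so $X\le P^{\bp}P'$.
Since $P\le\gamma_{2^{k+1}}$, we also have
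\[
P'\le[P,{}_{2^{k+1}}\,G]\le[X,G].
\]
Thus $X\le P^{\bp}[X,G]$, and consequently $X\le P^{\bp}$.
As $N\le\gamma_{2^k}$, it follows that $[P,N]\le X\le P^{\bp}$, and \eqref{eqn embedded} holds for $N$.
Applying \eqref{eqn derived} repeatedly and using (i), we obtain
\[
\tau(G)\le\sum_{i=0}^{k-1}\tau\bigl(G^{(i)}/G^{(i+2)}\bigr)+\tau(N)
\le 2k\sqrt r+\sqrt{2r}\le 2\sqrt r\,(\log_2r+3).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
A generating tuple of a finite $p$-group is adapted to it, so $\tau(G')\le d$ by Lemma \ref{lemma linking}.
The upper bound now follows from \eqref{eqn derived} and Proposition \ref{proposition metabelian}.

For the example we need a space $F$ of dimension at most $4$, with a symmetric bilinear form and an isometry $\theta$ of order dividing $p^2$, such that $F_0=F(\theta-1)$ has dimension at least $2$ and the form is non-zero on $F_0$.
If $p=2$, take $F=\F_2^4$ with the standard form, and let $\theta$ permute the coordinates cyclically.
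Then $F_0$ consists of the vectors of even weight.
If $p$ is odd, let $F$ have basis $e_1,e_2,e_3$, with $(e_2,e_2)=1$, $(e_1,e_3)=(e_3,e_1)=-1$ and all other products zero, and define $\theta$ by
\[
e_1\mapsto e_1+e_2+\tfrac12e_3,\qquad e_2\mapsto e_2+e_3,\qquad e_3\mapsto e_3.
\]
Then $F_0=\langle e_2,e_3\rangle$.

Let $P=P(F,E)$ with $\dim E=k$.
We let $\theta$ act on $P$ as $\theta\otimes 1$ on the first coordinate and trivially on the second, and we put $G=\langle\theta\rangle\ltimes P$.
Then $G'/P'$ is the image of the endomorphism $y\mapsto[y,\theta]$ of $P/P'$.
This endomorphism is trivial on $E\otimes E$, so $G'/P'$ can be generated by $4k$ elements.
The first coordinates of the elements of $G'$ run over $F_0\otimes E$.
Since the form is non-zero on $F_0$, we get $G''=P'$.
Hence $d(G')\le 4k$, while
\[
|G'|\ge p^{2k+k(k-1)/2}=p^{k(k+3)/2}.
\]
On the other hand $|G:Z(G)|\le p^{4k+2}$, so that $G$ has at most $p^{8k+4}$ commutators.
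If every element of $G'$ is a product of $n$ commutators, then $n(8k+4)\ge k(k+3)/2$, and therefore $n>k/16$.
\end{proof}

It remains to deal with pro-$p$ groups, for which we use the compactness argument of \cite{HF}.

\begin{proof}[Proof of Theorem D]
For an open normal subgroup $N$ of $G$, let $X_N$ be the set of $n$-tuples $\bx$ such that $K_{\bx}(G)N=G'N$.
This set is closed, and it is non-empty by Theorem A applied to $G/N$.
Since $X_N\subseteq X_M$ whenever $N\le M$, compactness provides a tuple $\bx$ lying in every $X_N$.
Then $K_{\bx}(G)$ is dense in $D$.
It is also closed, being the image of a compact space under the continuous map $(g_1,\ldots,g_n)\mapsto[x_1,g_1]\cdots[x_n,g_n]$.
Hence $D=K_{\bx}(G)\subseteq G'\subseteq D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{black}
N.\ Blackburn,
On prime-power groups in which the derived group has two generators,
\textit{Proc.\ Cambridge Philos.\ Soc.\/} \textbf{53} (1957), 19--27.

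\bibitem{gal}
P.X.\ Gallagher,
The generation of the lower central series,
\textit{Canad.\ J.\ Math.\/} \textbf{17} (1965), 405--410.

\bibitem{gur}
R.M.\ Guralnick,
Commutators and commutator subgroups,
\textit{Advances in Math.\/} \textbf{45} (1982), 319--330.

\bibitem{her}
I.\ de las Heras,
Commutators in finite $p$-groups with $3$-generator derived subgroup,
arXiv:1903.06245.

\bibitem{HF}
I.\ de las Heras and G.A.\ Fern\'andez-Alcober,
Commutators in finite $p$-groups with $2$-generator derived subgroup,
arXiv:1709.10422.

\bibitem{HM}
I.\ de las Heras and M.\ Morigi,
Lower central words in finite $p$-groups,
\textit{Publ.\ Mat.\/} \textbf{65} (2021), 243--269.

\bibitem{KM}
L.-C.\ Kappe and R.F.\ Morse,
On commutators in groups,
in \textit{Groups St Andrews 2005, Volume 2}, pp.\ 531--558,
Cambridge University Press, 2007.

\bibitem{KY}
R.\ Kaushik and M.K.\ Yadav,
Commutators and commutator subgroups of finite $p$-groups,
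arXiv:2005.13929.

\bibitem{LM}
A.\ Lubotzky and A.\ Mann,
Powerful $p$-groups. I. Finite groups,
\textit{J.\ Algebra\/} \textbf{105} (1987), 484--505.

\bibitem{rod}
D.M.\ Rodney,
On cyclic derived subgroups,
\textit{J.\ London Math.\ Soc. (2)\/} \textbf{8} (1974), 642--646.

\bibitem{sku}
A.\ Skutin,
Proof of a conjecture of Wiegold,
arXiv:1804.01745.

\bibitem{VL}
M.R.\ Vaughan-Lee,
Breadth and commutator subgroups of $p$-groups,
\textit{J.\ Algebra\/} \textbf{32} (1974), 278--285.

\end{thebibliography}
\end{document}
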